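\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[T1]{fontenc}

\title{Topological complexity of $n$ indistinguishable points on a tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathcal{D}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\begin{abstract}
The topological complexity $TC(X)$ counts the continuous rules needed to plan motion in a space $X$, and $TC_r(X)$ does the same for motions through $r$ prescribed states. We take $X$ to be the space $UC^n(\Gamma)$ of $n$ indistinguishable points on a tree $\Gamma$, and determine $TC_r(UC^n(\Gamma))$ for every tree, every $n$ and every $r\ge2$. The answer is a closed formula in $n$, $r$, the number of essential vertices and the number of outermost vertices of degree 3, apart from a correction by 1 which occurs only for $r=2$ and which we characterize. The main new ingredient is an upper bound which remains sharp when the bound given by the dimension does not. It follows that $TC_r(UC^n(\Gamma))$ is non-decreasing in $n$, and we find exactly where it stabilizes.
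\end{abstract}

\maketitle

\section{Introduction}\label{sec:Intro}

Let $X$ be a path-connected space, regarded as the set of states of a mechanical system, and let $X^I$ be the space of paths in $X$. For $r\ge2$, recording the positions of a path at the times $0,\frac{1}{r-1},\dots,1$ gives a fibration $X^I\to X^r$. A section of it is a rule for steering the system through any $r$ prescribed states in order. A single continuous rule exists only when $X$ is contractible. The number of rules needed in general was first studied by Farber \cite{FarberTC} for $r=2$ and by Rudyak \cite{Rudyak} for all $r$.

\begin{defn}
The $r$th topological complexity $TC_r(X)$ is the least number of open sets which cover $X^r$ and over each of which $X^I\to X^r$ has a continuous section. We write $TC(X)$ for $TC_2(X)$.
\end{defn}

Thus a point has topological complexity 1, and all results quoted below have been converted to this normalization.

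Robots confined to a network of tracks are modeled by points on a finite graph $\Gamma$. We write $C^n(\Gamma)$ for the space of $n$-tuples of distinct points of $\Gamma$, and $UC^n(\Gamma)$ for its quotient by the symmetric group, in which the robots are interchangeable. A vertex is \emph{essential} if its degree is at least 3, and $m(\Gamma)$ denotes the number of essential vertices. Our subject is $TC_r(UC^n(\Gamma))$ when $\Gamma$ is a tree. If $m(\Gamma)=0$, the space $UC^n(\Gamma)$ is contractible, so we exclude this case. The answer depends on how the vertices of degree 3 lie in $\Gamma$. By a \emph{branch} at a vertex $v$ we mean a component of $\Gamma-\{v\}$.

\begin{defn}\label{def:weighting}
A vertex of degree 3 in a tree $\Gamma$ is \emph{extreme} if it does not lie between two other vertices of degree 3. The number of extreme vertices is denoted by $\ell(\Gamma)$. An \emph{$n$-weighting} of $\Gamma$ is a function $\omega$ from the extreme vertices to $\{\pm1,\pm2\}$ such that
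\begin{enumerate}
\item the values of $\omega$ sum to 0,
\item $|\omega^{-1}(1)|-2|\omega^{-1}(-2)|=n-2m(\Gamma)$, and
\item every vertex of degree 3 which is not extreme has a branch on which the sum of the values of $\omega$ is non-zero.
\end{enumerate}
\end{defn}

In Section \ref{sec:MP}, we prove the following.

\begin{thm}\label{thm:Main}
Let $\Gamma$ be a tree with $m:=m(\Gamma)\ge1$ and $\ell:=\ell(\Gamma)$. Let $n\ge1$ and $r\ge2$, and put
\[
F=\min\left\{rm,\ \ r\left\lfloor\frac n2\right\rfloor,\ \ \left\lfloor\frac{r(m+n)-\ell}{3}\right\rfloor\right\}.
\]
\begin{enumerate}
\item If $r\ge3$, then $TC_r(UC^n(\Gamma))=F+1$.
\item If $r=2$, then $TC(UC^n(\Gamma))=F+1$, unless $\ell\ge2$, $3F=2(m+n)-\ell$, and $\Gamma$ has no $n$-weighting. In that case $TC(UC^n(\Gamma))=F$.
\end{enumerate}
In all cases, $TC_r(UC^n(\Gamma))$ is one more than the rational zero-divisors-cup-length.
\end{thm}

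The exception in the second statement does occur. An example is given at the end of the paper.

The ordered spaces of trees are already understood, by work of Farber \cite{FarberGraphs}, Scheirer \cite{Scheirer}, L\"utgehetmann and Recio-Mitter \cite{LRM}, and Aguilar-Guzm\'an, Gonz\'alez and Hoekstra-Mendoza \cite{AGH}. The unordered space has the homotopy type of a complex of dimension $\min\{m,\lfloor n/2\rfloor\}$, which gives
\begin{equation}\label{eq:dim}
TC_r(UC^n(\Gamma))\le r\min\{m,\lfloor n/2\rfloor\}+1.
\end{equation}
Scheirer \cite{Scheirer} proved that equality holds for $r=2$ when $\Gamma$ has few vertices of degree 3 or contains suitable systems of oriented arcs, and showed that his lower bound cannot reach equality otherwise. Hoekstra-Mendoza \cite{HM} extended his theorem to all $r$. Knudsen \cite{Knudsen} gave lower bounds for general graphs. For trees with $m\ge2$, they imply equality in \eqref{eq:dim} once $n\ge2m+m_3$, where $m_3$ is the number of vertices of degree 3; see also Jankiewicz and Schreve \cite{JS}. All these calculations concern cases of equality in \eqref{eq:dim}. That the inequality can be strict was observed in \cite{LRM}. If the essential vertices lie on a single arc, the fundamental group is a right-angled Artin group \cite{CD}, and the results of \cite{CP,GGY} apply, but for other trees it is in general not such a group \cite{FS}.

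Theorem \ref{thm:Main} covers all the remaining cases. In particular it answers, for trees, the three questions of Knudsen \cite{Knudsen} on unstable values, monotonicity and the stable range (Corollary \ref{cor:stable}). We make no claim about graphs with cycles.

The proof identifies $TC_r(UC^n(\Gamma))-1$ with a combinatorial maximum $\zeta$, and then evaluates $\zeta$. The shape of $\zeta$ is that of the formulas in \cite{CP,GGY}; for binary trees it is suggested by the description of the cohomology ring in \cite{GH}. Our lower bound is a form of the zero-divisor argument of \cite{Scheirer,HM}, with classes detected one vertex at a time as in \cite{LRM,Knudsen}. The new parts are the matching upper bound and the evaluation of $\zeta$. For the upper bound, we construct an action of the fundamental group on a complex with free abelian stabilizers, simplify this complex by discrete Morse theory \cite{Forman}, and apply the equivariant description of topological complexity in \cite{FGLO,FO}.

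\section{Configuration spaces of points on trees}\label{sec:config}

Fix $n\ge1$ and a tree $\Gamma$ with $m\ge1$ essential vertices. We erase the vertices of degree 2, and picture $\Gamma$ hanging from a vertex $\ast$ of degree 1. Let $e_\ast$ be the edge at $\ast$, and $v_\ast$ its other endpoint. A vertex or edge is \emph{below} an edge $e$ if the interior of $e$ separates it from $\ast$. An essential vertex $v$ of degree $d+1$ has one edge $e(v)$ going up and edges $e_1(v),\dots,e_d(v)$ going down. We write $\N=\{0,1,2,\dots\}$, let $u_1,\dots,u_d$ be the standard basis of $\Z^d$, and let $|x|$ be the sum of the coordinates of $x\in\N^d$.

We start from \'Swi\k{a}tkowski's cube complex $K$. A point of $K$ assigns a number of particles to each edge and at most one particle to each essential vertex, with $n$ particles in all. The particle belonging to a vertex either sits at that vertex or has moved a distance $\tau\in(0,1)$ into one of the incident edges. When $\tau$ reaches 1, it becomes one of the particles of that edge. The parameters $\tau$ are the coordinates on the cubes.

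\begin{thm}[\cite{Swiatkowski}]\label{thm:Sw}
The complex $K$ is aspherical and is homotopy equivalent to $UC^n(\Gamma)$.
\end{thm}

We replace $K$ by a smaller complex, and then enlarge it again in a controlled way. For an essential vertex $v$ of degree $d+1$, let $\Lambda_v\subset\R^d$ be the grid graph with vertex set $\N^d$ and edges $[x,x+u_i]$.

Suppose that $v$ has degree 3, so that $d=2$. For $k\in\N^2$, let $\square_k\subset\Lambda_v$ be the boundary of the unit square with lower left corner $k$. Form $\Lambda_v^+$ by attaching a cylinder $\square_k\times[0,1]$ along $\square_k\times\{0\}$ for every $k$, and let $C_k=\square_k\times\{1\}$ be its free end. Form $Q_v$ from $\Lambda_v^+$ by collapsing each circle $C_k$ to a point $o_k$. The open cells of $Q_v$ are those of $\Lambda_v$ together with three more for each $k$: the point $o_k$, the \emph{spoke} $s_k$ joining the vertex $k$ to $o_k$, and the \emph{disc} $D_k$ which fills the rest of the square. If $v$ has degree at least 4, put $Q_v=\Lambda_v^+=\Lambda_v$.

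Each cell $c$ of $Q_v$ has a \emph{capacity} $\kappa(c)\in\N^d$ and a \emph{height} $h(c)\in\N$:
\[
\begin{array}{c|ccc}
c&\text{vertex }x&\text{edge }[x,x+u_i]&o_k,\ s_k,\ D_k\\ \hline
\kappa(c)&x&x&k\\
h(c)&|x|&|x|+1&|k|+2
\end{array}
\]
A \emph{face} of a cell is any cell in its closure. Passing to a face does not decrease any coordinate of the capacity and does not increase the height. Hence the products of cells $(c_v)$ which satisfy
\begin{align}
h(c_w)&\le\kappa_i(c_v)\quad\text{whenever }e(w)=e_i(v),\label{eq:adm}\\
h(c_{v_\ast})&\le n\label{eq:top}
\end{align}
form a finite subcomplex $P$ of $\prod_vQ_v$. Let $X=P\cap\prod_v\Lambda_v$. Let $X^+$ be the preimage of $P$ in $\prod_v\Lambda_v^+$, and let $\mathrm{pr}\colon X^+\to P$ be the projection.

\begin{lemma}\label{lemma:model}
The spaces $X$ and $X^+$ are homotopy equivalent to $UC^n(\Gamma)$.
\end{lemma}

\begin{proof}
Shrinking the cylinders deformation retracts $X^+$ onto $X$, so it suffices to compare $X$ with $K$. Send a point of $K$ to the family $(x^v)\in\prod_v\Lambda_v$, where the $i$th coordinate of $x^v$ is the number of particles in the branch at $v$ containing the interior of $e_i(v)$. Here the particle belonging to $v$ counts as $\tau$ if it is moving into $e_i(v)$, and as 0 otherwise. A particle belonging to another vertex is counted in the branch containing that vertex. This map projects each cube of $K$ onto a cube.

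Let $c_w$ be the cell containing $x^w$. Call the right side minus the left side of the inequality \eqref{eq:adm} or \eqref{eq:top} which bounds $h(c_w)$ the \emph{slack} of $w$. If $c_w$ is an edge, the slack is the number of particles assigned to $e(w)$. If $c_w$ is a vertex, the slack is this number, increased by one if $w$ has a particle; such a particle is at $w$ or is moving into $e(w)$. Thus the image of $K$ is $X$. The fiber over a point of $X$ is a cube, with one coordinate for each $w$ such that $c_w$ is a vertex and the slack of $w$ is positive. A piecewise linear surjection of compact polyhedra with contractible fibers is a homotopy equivalence \cite{Smale}.
\end{proof}

The \emph{label} of a product cell $c=(c_v)$ is the set
\[
\sigma(c)=\{(v,k):c_v=o_k\}.
\]
The label of a face of $c$ contains $\sigma(c)$. For a set $\rho$ of pairs $(v,k)$, write $T^\rho$ for the product of the corresponding circles $C_k\subset\Lambda_v^+$. Then $\mathrm{pr}^{-1}(c)=T^{\sigma(c)}\times c$ for each cell $c$ of $P$.

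\begin{lemma}\label{lemma:connected}
Let $\rho$ be contained in the label of some cell of $P$. The set of points of $X^+$ with $x^v\in C_k$ for all $(v,k)\in\rho$ is a product $T^\rho\times H_\rho$, and $H_\rho$ is path-connected.
\end{lemma}

\begin{proof}
The set is a product because \eqref{eq:adm} and \eqref{eq:top} do not involve the positions on the circles. Given a point of $H_\rho$, first move each coordinate $x^v$ not involved in $\rho$ to a vertex of $\Lambda_v$, by shrinking the cylinders and passing to faces. Then treat these coordinates one at a time, from the bottom of the tree upwards. Decrease the $i$th entry of $x^v$ along the grid until it equals the height of the cell at the lower endpoint of $e_i(v)$, or 0 if that endpoint has degree 1. The inequalities hold throughout, and the final point depends only on $\rho$.
\end{proof}

Next we introduce the combinatorial objects which govern the answer. They describe configurations in which two particles circulate around each vertex of a set $W$ while the others rest on edges.

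\begin{defn}\label{def:placement}
A \emph{placement} $\theta=(W,\mu)$ on an edge $e$ consists of a set $W$ of essential vertices below $e$ and a number $\mu(f)\in\N$ for each edge $f$ equal to or below $e$. For such an edge $f$, let
\[
t(f)=2\,|\{v\in W:v\text{ is below }f\}|+\sum_{g\text{ equal to or below }f}\mu(g).
\]
The \emph{mass} of $\theta$ is $t(e)$, and its \emph{signature} is
\[
S(\theta)=\bigl\{\bigl(v,(t(e_1(v)),t(e_2(v)))\bigr):v\in W,\ \deg v=3\bigr\}.
\]
An \emph{$n$-placement} is a placement on $e_\ast$ of mass $n$. For $r\ge2$, let
\[
\zeta=\zeta_r(\Gamma,n)=\max\bigl(|W_1|+\dots+|W_r|-|S(\theta_1)\cap\dots\cap S(\theta_r)|\bigr),
\]
where the maximum is over all $n$-placements $\theta_j=(W_j,\mu_j)$, $j=1,\dots,r$.
\end{defn}

Increasing $\mu(e)$ raises the mass of a placement on $e$ without changing $W$ or the signature.

The rest of this section compares the cells of $P$ with placements. We use discrete Morse theory in the following form. Every cell of a product of the complexes $Q_v$ has a characteristic map defined on a polytope, namely a product of intervals and hexagons. (The hexagon of $D_k$ has the four sides of $\square_k$ and two copies of $s_k$ as its sides.) Two cells $p,p'$ form an \emph{elementary pair} if they have the same label and the preimage of $p$ in the polytope of $p'$ is the interior of a single facet, mapped homeomorphically onto $p$. In $Q_v$ we will use three kinds of elementary pairs: an edge of $\Lambda_v$ with one of its endpoints, the spoke $s_k$ with the vertex $k$, and the disc $D_k$ with a side of $\square_k$.

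An \emph{ordered partition} of a set of cells is a partition into totally ordered \emph{blocks} such that no cell has a face in a later block. A finite set of cells is \emph{null} if it has an ordered partition into elementary pairs. The empty set is null, and so is a finite set with an ordered partition into null sets. The product of a null set with any finite set of cells is null, as one sees by listing the cells of the second set in order of dimension.

For an edge $e$, let $P_e$ be the subcomplex of $\prod_{v\text{ below }e}Q_v$ defined by \eqref{eq:adm}. The height of a cell of $P_e$ is the height of its factor at the lower endpoint of $e$. If this endpoint has degree 1, then $P_e$ is a single point, of height 0 and with empty label. For a set $\beta$ of cells, $\beta^{\le j}$ denotes the cells of $\beta$ of height at most $j$. Thus $P=P_{e_\ast}^{\le n}$.

Now fix an $n$-placement $\theta_0$, with function $t_0$ and signature $S_0$. Call a cell $p$ of $P_e$ \emph{realizable} if there is a placement $\theta=(W,\mu)$ on $e$ of mass $h(p)$ with
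\begin{equation}\label{eq:real}
|W|=|\sigma(p)|+\dim p,\qquad\sigma(p)\subset S(\theta),\qquad S(\theta)\cap S_0\subset\sigma(p).
\end{equation}

\begin{lemma}\label{lemma:blocks}
For every edge $e$, the cells of $P_e$ have an ordered partition into finite blocks of the following three kinds:
\begin{enumerate}[(i)]
\item \emph{flat blocks}, which are null sets whose cells all have the same height;
\item single realizable cells;
\item \emph{bars}, which are sets $\beta$ containing a realizable cell $p$, called the \emph{foot}, such that, with $a=h(p)$,
\[
\beta^{\le a}=\{p\},\qquad\beta^{\le a+1}-\{p\}\text{ is null},\qquad\beta^{\le j}\text{ is null for all }j\ge a+2,
\]
and $a+2\le t_0(e)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If the lower endpoint of $e$ has degree 1, the only cell of $P_e$ is realizable. Otherwise let $e=e(v)$ and $e_i=e_i(v)$, and assume by induction that $P_{e_1},\dots,P_{e_d}$ have been partitioned. The cells of $P_e$ are the tuples $(c;p'_1,\dots,p'_d)$, with $c$ a cell of $Q_v$ and $p'_i$ a cell of $P_{e_i}$ of height at most $\kappa_i(c)$. Such a cell has height $h(c)$.

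Group these cells according to the tuple of blocks $(\beta_1,\dots,\beta_d)$ containing $(p'_1,\dots,p'_d)$, and order the groups lexicographically. This is an ordered partition, so it suffices to partition a single group. The group is the union, over the cells $c$ of $Q_v$, of the sets
\[
E_c=\{c\}\times\prod_{i=1}^d\beta_i^{\le\kappa_i(c)}.
\]
If some $\beta_i$ is flat, then every non-empty $E_c$ is a flat block, and we list these in order of $\dim c$. So assume that each $\beta_i$ is a single cell $p_i$ or a bar with foot $p_i$. Let $b_i=h(p_i)$ and $b=(b_1,\dots,b_d)$. Then $E_c$ is empty unless $\kappa(c)\ge b$.

\medskip\noindent\emph{Step 1: reduction to $Q_v$.}
Let $I_i=\{b_i,b_i+1\}$ if $\beta_i$ is a bar, and $I_i=b_i+\N$ otherwise. Let $I=\prod_iI_i$, and let $R$ be the set of cells $c$ of $Q_v$ with $\kappa(c)\in I$. For $c\in R$, put $\hat c=(c;p_1,\dots,p_d)$.

If $\kappa(c)\ge b$ and $c\notin R$, then $\kappa_i(c)\ge b_i+2$ for some bar $\beta_i$. Hence $E_c$ is a flat block, and no face of $c$ is in $R$. We put these blocks first, in order of $\dim c$.

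If $c\in R$, then $E_c-\{\hat c\}$ is null. To see this, divide its cells according to the first index $i$ with $p'_i\ne p_i$. Each part is a product having the null set $\beta_i^{\le\kappa_i(c)}-\{p_i\}$ as a factor. Since $p_j$ has no other face in $\beta_j$, listing the parts by decreasing $i$ gives an ordered partition. We put the flat blocks $E_c-\{\hat c\}$ last, in order of $\dim c$.

The cells $\hat c$ go in between. Any face of $\hat c$ within the group has the form $(c';p_1,\dots,p_d)$ with $c'$ a face of $c$. Also, elementary pairs in $R$ give elementary pairs of cells $\hat c$. It therefore remains to partition $R$. We call $c\in R$ realizable if $\hat c$ is.

\medskip\noindent\emph{Step 2: realizable cells of $R$.}
Choose placements on the edges $e_i$ realizing the cells $p_i$. Together with $\mu(e)=0$, they form a placement on $e$ of mass $|b|$, which realizes the vertex $b$. To realize a point $o_k\in R$, increase each $\mu(e_i)$ by $k_i-b_i$ and add $v$ to $W$.

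Next let $c\in R$ be a 1-cell with $h(c)\ge|b|+2$. If $\deg v\ge4$ or $(v,b)\notin S_0$, we realize $c$ by adding $v$ to $W$ and setting $\mu(e)=h(c)-|b|-2$. If $(v,b)\in S_0$, then $(v,b+u_1)\notin S_0$. In this case, provided that $h(c)\ge|b|+3$, we realize $c$ by increasing $\mu(e_1)$ by one, adding $v$ to $W$, and setting $\mu(e)=h(c)-|b|-3$. So $c$ is realizable except possibly when $(v,b)\in S_0$ and $h(c)=|b|+2$.

\medskip\noindent\emph{Step 3: pairing the cells of $R$.}
Pair each vertex $x\in I-\{b\}$ with the edge $[x-u_i,x]$, where $i$ is the largest index with $x_i>b_i$. Since $b+u_i\in I$ for every $i$, this uses all edges of $R$ of height $|b|+1$.

If $\deg v=3$, also pair each disc $D_k\in R$ with the top side of $\square_k$ if $k+u_2\in I$, and with the right side of $\square_k$ if $k+u_2\notin I$ and $k+u_1\in I$. These sides belong to $R$ and have not been used yet. Indeed, the horizontal edges used earlier have second coordinate $b_2$, and the vertical edges used earlier have their upper endpoints in $I$. A disc is left unpaired only if $\beta_1$ and $\beta_2$ are both bars and $k=b+u_1+u_2$.

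The two cells of each pair have the same height. List the pairs and the unpaired cells by increasing height, and within each height in the following order: vertex--edge pairs, unpaired 0-cells, unpaired 1-cells, edge--disc pairs, the unpaired disc. This is an ordered partition. The only point to check is that a disc $D_k$ has no face in another edge--disc pair of the same height. The sides of $\square_k$ of that height are the top and the right side. If $D_k$ is paired with the top side, the right side either is not in $R$ or is paired with its upper endpoint. If $D_k$ is paired with the right side, the top side is not in $R$.

The pairs are flat blocks. The unpaired 0-cells are $b$ and the points $o_k$, and all unpaired 1-cells have height at least $|b|+2$. By Step 2, we are done except in the following two cases, both with $\deg v=3$.

\medskip\noindent\emph{Case 1: $(v,b)\in S_0$.}
Here $t_0(e_i)=b_i$, so neither $\beta_1$ nor $\beta_2$ is a bar, and $I=b+\N^2$. All grid edges and all discs in $R$ are then paired. Thus the only unpaired 1-cell of height $|b|+2$ is the spoke $s_b$. Move $o_b$ to the front of the list, and follow it by the block $\{b,s_b\}$. This block is a bar with foot $b$, because it is an elementary pair with heights $|b|$ and $|b|+2$, and
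\[
t_0(e)\ge t_0(e_1)+t_0(e_2)+2=|b|+2.
\]
All other unpaired cells are realizable.

\medskip\noindent\emph{Case 2: $\beta_1$ and $\beta_2$ are both bars.}
Here $t_0(e_i)\ge b_i+2$, so $(v,b)\notin S_0$, and all unpaired 1-cells are realizable. Let $k=b+u_2$ and $k'=b+u_1+u_2$, and let $f$ and $f'$ be the left sides of $\square_k$ and $\square_{k'}$. The cells $f$ and $D_{k'}$ are unpaired, and $f'$ is paired with $D_k$. The cells of
\[
\beta=\{f,\ f',\ D_k,\ D_{k'}\}
\]
have heights $|b|+2$, $|b|+3$, $|b|+3$ and $|b|+4$. No other cell of $R$ has a face in $\beta$, so we may make $\beta$ the last block of $R$. The set $\{f',D_k\}$ is null. The set $\beta$ is also null, by means of the pair $\{f',D_{k'}\}$ followed by the pair $\{f,D_k\}$. Finally, $t_0(e)\ge t_0(e_1)+t_0(e_2)\ge|b|+4$. Hence $\beta$ is a bar with foot $f$.
\end{proof}

The partition just constructed depends on $\theta_0$. We now remove this dependence.

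\begin{prop}\label{prop:critical}
The cells of $P$ have an ordered partition into elementary pairs and single cells, called \emph{critical}, with the following property. For every critical cell $c$ and every $n$-placement $\theta_0$, there is an $n$-placement $\theta=(W,\mu)$ with
\[
|W|\ge|\sigma(c)|+\dim c,\qquad\sigma(c)\subset S(\theta),\qquad S(\theta)\cap S(\theta_0)\subset\sigma(c).
\]
\end{prop}

\begin{proof}
Given $\theta_0$, apply Lemma \ref{lemma:blocks} to $e_\ast$ and intersect the blocks with $P=P_{e_\ast}^{\le n}$. Flat blocks meet $P$ in null sets, and so do bars, since $t_0(e_\ast)=n$. This gives an ordered partition $\Pi(\theta_0)$ of $P$ into elementary pairs and single cells. After increasing $\mu(e_\ast)$, each single cell satisfies \eqref{eq:real} for some $n$-placement $\theta$.

Each block of $\Pi(\theta_0)$ has only one label. For each label $\sigma$, choose $\theta_0$ so as to minimize the largest dimension of a single cell labeled $\sigma$ in $\Pi(\theta_0)$, where this dimension is $-\infty$ if there is no such cell. Use the chosen partition on the cells labeled $\sigma$, and list the labels by decreasing size. Since labels can only grow on passing to faces, the result is an ordered partition of $P$. If $c$ is one of its single cells, then every $\Pi(\theta_0)$ has a single cell with label $\sigma(c)$ and dimension at least $\dim c$. The placement realizing that cell is the required $\theta$.
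\end{proof}

\section{Motion planning for indistinguishable points on trees}\label{sec:MP}

We first recall the general tools. The \emph{zero-divisors} of a space $A$ are the classes in $H^*(A^r;\Q)$ which restrict to zero on the diagonal. The \emph{zero-divisors-cup-length} is the largest number of zero-divisors with non-zero product.

\begin{thm}[\cite{FarberTC,Rudyak,BGRT}]\label{thm:tools}
For a connected finite complex $A$, the number $TC_r(A)$ depends only on the homotopy type of $A$, and is greater than the zero-divisors-cup-length.
\end{thm}

The next lemma is one direction of the characterization of $TC_r$ in \cite{FGLO,FO}. We include its short proof.

\begin{lemma}\label{lemma:family}
Let $A$ be a connected finite aspherical complex with fundamental group $\pi$ and universal cover $\widetilde A$. Let $G=\pi^r$, and let $\D$ be the family of subgroups of $G$ which are conjugate into the diagonal subgroup $\Delta$. If there is a $G$-map from $\widetilde A^r$ to a $G$-CW complex $Z$ of dimension at most $N$ with all stabilizers in $\D$, then $TC_r(A)\le N+1$.
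\end{lemma}

\begin{proof}
Let $J$ be the join of $N+1$ copies of $G/\Delta$. The fixed set in $J$ of a group in $\D$ is a join of $N+1$ non-empty sets, so it is $(N-1)$-connected. Hence there is a $G$-map $Z\to J$. Pulling back the sets on which a given join coordinate is non-zero, we cover $\widetilde A^r$ by $N+1$ invariant open sets, each with a $G$-map to $G/\Delta$. Over the image of each of them in $A^r$, the covering $\widetilde A^r/\Delta\to A^r$ has a section. Since $A$ is aspherical, the diagonal map lifts to a homotopy equivalence $A\to\widetilde A^r/\Delta$. So each of these $N+1$ open subsets of $A^r$ can be deformed into the diagonal, and therefore admits a section of $A^I\to A^r$.
\end{proof}

We can now prove the upper bound.

\begin{lemma}\label{lemma:upper}
We have $TC_r(UC^n(\Gamma))\le\zeta+1$.
\end{lemma}

\begin{proof}
We apply Lemma \ref{lemma:family} to $A=X^+$. Let $\pi=\pi_1(X^+)$.

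\medskip\noindent\emph{Step 1: an action of $\pi$.}
Let $c$ be a cell of $P$ with label $\sigma$. Each component of the preimage of $\mathrm{pr}^{-1}(c)=T^\sigma\times c$ in $\widetilde A$ determines a homomorphism $\iota\colon\Z^\sigma\to\pi$ whose image is the stabilizer of that component. These homomorphisms have two properties.
\begin{enumerate}[(a)]
\item For $v$ of degree 3, the group $H_1(\Lambda_v^+)$ is free abelian on the circles $C_k$. The projections $X^+\to\Lambda_v^+$ therefore give a homomorphism $\phi$ from $\pi$ to the free abelian group on all pairs $(v,k)$, and $\phi\circ\iota$ is the standard inclusion of $\Z^\sigma$. In particular, $\iota$ is injective.
\item If $\iota$ and $\iota'$ come from cells whose labels both contain $\rho$, then their restrictions to $\Z^\rho$ differ by an inner automorphism of $\pi$. This follows from Lemma \ref{lemma:connected}.
\end{enumerate}

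Let $Y$ be obtained from $\widetilde A$ by collapsing to a point each component of the preimage of each fiber of $\mathrm{pr}$. Then $Y$ is a $\pi$-CW complex with one orbit of cells over each cell $c$ of $P$, with the groups $\iota(\Z^{\sigma(c)})$ as stabilizers. To see this, let $B_c$ be the polytope of $c$. Cutting a cylinder of $\Lambda_v^+$ along its spoke gives a heptagon, and collapsing the side which comes from $C_k$ gives the hexagon of $D_k$. Let $B_c^+$ be obtained from $B_c$ by replacing hexagons with heptagons. Then $X^+$ is built by attaching the spaces $T^{\sigma(c)}\times B_c^+$ along $T^{\sigma(c)}\times\partial B_c^+$, in order of $\dim c$. So $\widetilde A$ is built by attaching orbits of copies of $\R^{\sigma(c)}\times B_c^+$. The collapse takes each copy to a copy of $B_c$, and these are the cells of $Y$.

The ordered partition of Proposition \ref{prop:critical} filters $Y$ by invariant subcomplexes. The two cells $p,p'$ of an elementary pair have the same label $\sigma$, and $\mathrm{pr}^{-1}(p\cup p')=T^\sigma\times(p\cup p')$. Their lifts to $Y$ thus form pairs with equal stabilizers, and adding them is an equivariant elementary expansion. By the usual argument of discrete Morse theory, $Y$ is $\pi$-homotopy equivalent to a $\pi$-CW complex $Y'$ with one orbit of cells for each critical cell, of the same dimension and with the same stabilizers.

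\medskip\noindent\emph{Step 2: the stabilizers of $(Y')^r$.}
A cell of the $G$-CW complex $(Y')^r$ corresponds to critical cells $c_1,\dots,c_r$ with labels $\sigma_1,\dots,\sigma_r$. Its stabilizer has the form $H=\prod_j\iota_j(\Z^{\sigma_j})$. Let $\rho=\bigcap_j\sigma_j$ and
\[
H_0=\{(\iota_1(g),\dots,\iota_r(g)):g\in\Z^\rho\}.
\]
By (b), $H_0\in\D$. Conversely, if a subgroup of $H$ is in $\D$, the $r$ coordinates of each of its elements are conjugate and so have the same image under $\phi$. By (a), the subgroup lies in $H_0$. Thus the subgroups of $H$ in $\D$ are exactly the subgroups of $H_0$. The quotient $H/H_0$ is free abelian of rank $\nu=\sum_j|\sigma_j|-|\rho|$.

Let $E$ be the classifying space of $G$ for the family $\D$: a $G$-CW complex with stabilizers in $\D$ in which every group in $\D$ has a contractible fixed set. As an $H$-space, $E$ is a classifying space for the subgroups of $H_0$. So is $\R^\nu$, with $H$ acting by translations through $H/H_0$. Hence $E$ and $\R^\nu$ are $H$-homotopy equivalent.

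The space $(Y')^r\times E$ is built by attaching pieces $G\times_H(E\times B^\delta)$, where $B^\delta$ is a ball of dimension $\delta=\sum_j\dim c_j$. Replace each piece in turn by $G\times_H(\R^\nu\times B^\delta)$, and make its attaching map cellular. (This device is standard; compare \cite{LW}, and see \cite{CLL} for related bounds on topological complexity.) The result is a $G$-CW complex $Z$ which is $G$-homotopy equivalent to $(Y')^r\times E$ and has all its stabilizers in $\D$. Its dimension is the largest of the numbers
\begin{equation}\label{eq:count}
\nu+\delta=\sum_{j=1}^r\bigl(|\sigma_j|+\dim c_j\bigr)-\Bigl|\bigcap_{j=1}^r\sigma_j\Bigr|.
\end{equation}
The free $G$-complex $\widetilde A^r$ maps equivariantly to $E$, and also to $Y^r\simeq(Y')^r$. Hence it maps equivariantly to $Z$.

\medskip\noindent\emph{Step 3: the dimension of $Z$.}
By Proposition \ref{prop:critical}, there is an $n$-placement $\theta'$ with $\sigma_1\subset S(\theta')$. For $j\ge2$, apply the proposition to $c_j$ and $\theta'$. This gives $\theta_j$ with $S(\theta_j)\cap\sigma_1\subset\sigma_j$. Then apply it to $c_1$ and $\theta_2$. This gives $\theta_1$ with $S(\theta_1)\cap S(\theta_2)\subset\sigma_1$. It follows that $\bigcap_jS(\theta_j)\subset\bigcap_j\sigma_j$. Since also $|W_j|\ge|\sigma_j|+\dim c_j$ for every $j$, the number \eqref{eq:count} is at most $\zeta$. Lemma \ref{lemma:family} completes the proof.
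\end{proof}

The lower bound comes from the tori described by placements.

\begin{lemma}\label{lemma:lower}
The zero-divisors-cup-length of $UC^n(\Gamma)$ is at least $\zeta$. Consequently it equals $\zeta$, and $TC_r(UC^n(\Gamma))=\zeta+1$.
\end{lemma}

\begin{proof}
Let $\theta_1,\dots,\theta_r$ be $n$-placements which attain $\zeta$, with functions $t_1,\dots,t_r$. For an essential vertex $v$, let $x_j(v)=(t_j(e_1(v)),\dots,t_j(e_d(v)))\in\Lambda_v$. Let $T_j\subset\prod_v\Lambda_v$ be the torus whose factor at $v$ is the point $x_j(v)$ if $v\notin W_j$, and the boundary of a unit square with lowest corner $x_j(v)$ if $v\in W_j$. We take this square in the directions $u_1,u_2$, except when $j=2$ and $\deg v\ge4$, when we use $u_1,u_3$. The cells of the factor at $v$ have capacity at least $x_j(v)$ and height at most $t_j(e(v))$. Therefore $T_j\subset X$.

Use rational coefficients. The composite $H_1(T_j)\to H_1(X)\to\bigoplus_vH_1(\Lambda_v)$ is injective, and its image is spanned by the chosen squares. Distinct squares in $\Lambda_v$ are not proportional in homology. All $r$ tori use the same square at $v$ only if $v$ has degree 3 and contributes an element to $\bigcap_jS(\theta_j)$. So the images $V_j\subset H_1(X)$ of the groups $H_1(T_j)$ satisfy
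\[
\dim V_j=|W_j|,\qquad\dim\bigcap_jV_j\le\Bigl|\bigcap_jS(\theta_j)\Bigr|.
\]

The zero-divisors of degree one form the annihilator of the diagonal in $H_1(X^r)=H_1(X)^r$. The diagonal meets $V_1\oplus\dots\oplus V_r$ in a copy of $\bigcap_jV_j$. Hence the restrictions of these zero-divisors to the torus $T_1\times\dots\times T_r$ span a space of dimension $\sum_j|W_j|-\dim\bigcap_jV_j\ge\zeta$. Linearly independent classes of degree one on a torus have non-zero product. This proves the first statement, and the second follows from Theorem \ref{thm:tools} and Lemma \ref{lemma:upper}.
\end{proof}

It remains to compute $\zeta$. Let $q=\min\{m,\lfloor n/2\rfloor\}$. We record $n$-placements $\theta_1,\dots,\theta_r$ by \emph{tokens} of $r$ colors. Put a \emph{hole} of color $j$ at each essential vertex not in $W_j$, and put $\mu_j(e)$ \emph{spares} of color $j$ in the interior of each edge $e$. If $q_j=|W_j|$, then $0\le q_j\le q$, and there are $m-q_j$ holes and $n-2q_j$ spares of color $j$. The total number of tokens is
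\begin{equation}\label{eq:M}
M=r(m+n)-3(q_1+\dots+q_r).
\end{equation}
Conversely, given $0\le q_j\le q$, any positions for these tokens define $n$-placements, provided that the spares are on edges and the holes of each color are at distinct essential vertices.

Let $L=\Z^r/\Z(1,\dots,1)$, and let $\epsilon_j\in L$ be the image of the $j$th basis vector. Give a spare of color $j$ the \emph{weight} $\epsilon_j$, and a hole of color $j$ the weight $-2\epsilon_j$. The tokens of color $j$ have total weight $(n-2m)\epsilon_j$, so all the tokens together have weight 0. The weight of a branch is the total weight of the tokens in it.

Call a vertex $v$ of degree 3 \emph{common} if it contributes an element to $\bigcap_jS(\theta_j)$. The number $t_j(e_i(v))$ is twice the number of essential vertices in the corresponding branch, plus the number of spares of color $j$ there, minus twice the number of holes of color $j$ there. Therefore
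\begin{equation}\label{eq:common}
v\text{ is common}\iff v\text{ carries no hole and every branch at }v\text{ has weight }0.
\end{equation}

Suppose that $\ell\ge2$. The extreme vertices are then the leaves of the smallest subtree $\Gamma_3$ containing all vertices of degree 3. At an extreme vertex $u$, one branch contains all the other vertices of degree 3. We call the complement of this branch the \emph{territory} of $u$. The territories are connected and pairwise disjoint. If $\ell=1$, we take the territory of the extreme vertex to be $\Gamma$.

\begin{lemma}\label{lemma:count}
If $n$-placements $\theta_1,\dots,\theta_r$ have $\lambda$ common vertices, then
\[
3(q_1+\dots+q_r-\lambda)\le r(m+n)-\ell-2\lambda.
\]
In particular, $\zeta\le F$.
\end{lemma}

\begin{proof}
By \eqref{eq:common} and the vanishing of the total weight, an extreme vertex whose territory contains no token is common. So $M\ge\ell-\lambda$, and the inequality follows from \eqref{eq:M}. Since also $\zeta\le rq$, we get $\zeta\le F$.
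\end{proof}

For the reverse inequality, it is enough to put tokens at the extreme vertices.

\begin{lemma}\label{lemma:share}
Let $\ell\ge2$ and $0\le q_j\le q$. Suppose that the $M$ tokens determined by $q_1,\dots,q_r$ can be shared among the extreme vertices so that
\begin{enumerate}[(a)]
\item every share has non-zero weight, and
\item every other vertex of degree 3 has a branch in which the shares have non-zero total weight.
\end{enumerate}
Then $\zeta\ge q_1+\dots+q_r$. Both conditions hold if, for every edge of $\Gamma_3$, the shares on one side of it have non-zero total weight.
\end{lemma}

\begin{proof}
Put the holes in the share of $u$ at $u$, and put its spares on one edge in the territory of $u$. Then every vertex of degree 3 carries a hole or has a branch of non-zero weight.

If some vertex carries two holes of color $j$, move one of them to a nearest essential vertex with no hole of color $j$. Such a vertex exists, since there are at most $m$ holes of each color. Afterwards every essential vertex on the arc traveled carries a hole. At any other essential vertex, the arc lies in a single branch, so the weights of the branches there are unchanged. Repeating this, we obtain $n$-placements, and by \eqref{eq:common} they have no common vertex.

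The last statement holds because every vertex of degree 3 is an endpoint of an edge of $\Gamma_3$, and the total weight is 0.
\end{proof}

When $r=2$, we identify $L$ with $\Z$ so that $\epsilon_1=1$ and $\epsilon_2=-1$. The weights are then $\pm1$ and $\pm2$. The next lemma shows that one token more than the minimum always suffices.

\begin{lemma}\label{lemma:binary}
Consider a rooted binary tree with $k$ leaves, and at least $k+1$ tokens with weights in $\{\pm1,\pm2\}$ and non-zero total weight. The tokens can be distributed among the leaves so that, for every node, the leaves descending from it receive non-zero total weight.
\end{lemma}

\begin{proof}
Call such a distribution \emph{good}. The case $k=1$ is trivial. Otherwise, let the two subtrees at the root have $k_1\le k_2$ leaves. By symmetry, assume that the total weight $s$ is positive. Let $n_+$ and $n_-$ be the numbers of positive and negative tokens. By induction, it suffices to distribute some of the tokens in a good way on one subtree, so that their total weight is not $s$ and the remaining tokens outnumber the leaves of the other subtree. Any distribution of tokens of a single sign, with at least one on each leaf, is good.

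If $n_-\ge k_1$, give $k_1$ negative tokens to the first subtree. So assume that $n_-<k_1$, and hence that $n_+\ge k_2+2$. We may give any $k_1$ positive tokens to the first subtree, or any $k_2$ positive tokens to the second. This succeeds unless every such selection has weight $s$. In that event, all positive tokens have the same weight $a$, we have $k_1=k_2$, and $s=ak_1$. If there are at least $2k_1+2$ tokens, give $k_1+1$ positive tokens to the first subtree. We may thus assume that $n_++n_-=2k_1+1$. Since $an_+>s$, there is a negative token.

Now give the first subtree one token per leaf, using $k_1-1$ positive tokens and one negative token, of weight $-b$. Their total weight is less than $s$. The distribution is good unless the negative token descends from a node with exactly $1+b/a$ leaves. If this happens for every position of the negative token, then $1+b/a$ is 2 or 3, and the leaves of the first subtree are partitioned into subtrees of that size. It cannot happen for both $b=1$ and $b=2$, since a binary tree with three leaves has a leaf which lies in no subtree with two leaves.

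So if all these attempts fail, every negative token has the same weight $-b$, and $1+b/a$ is an integer which divides $k_1$. But the equations $n_+-(b/a)n_-=k_1$ and $n_++n_-=2k_1+1$ give $(1+b/a)n_-=k_1+1$. This is a contradiction.
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem \ref{thm:Main}]
By Lemma \ref{lemma:lower}, we must show that $\zeta=F-1$ in the exceptional case and $\zeta=F$ otherwise. Lemma \ref{lemma:count} gives $\zeta\le F$. Since $0\le F\le rq$, we may choose integers $0\le q_j\le q$ with sum $F$, any two of which differ by at most 1. By \eqref{eq:M}, they determine $M\ge\ell$ tokens.

\medskip
\noindent\textbf{Case 1: $\ell\le1$.}
If $\ell=0$, there are no vertices of degree 3, so any positions for the tokens give $\zeta\ge F$. Suppose that $\ell=1$, and let $u$ be the only vertex of degree 3. If there is a hole, place it at $u$. If there is none, then every color has $n-2m=M/r>0$ spares. Put the spares of color 1 on one edge at $u$, and all the others on a different edge at $u$. In both cases $u$ is not common, so $\zeta\ge F$.

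\medskip
\noindent\textbf{Case 2: $\ell\ge2$ and $r\ge3$.}
We claim that the tokens can be ordered cyclically so that no non-empty proper interval has weight 0.

Choose $r$ pairwise non-parallel vectors in $\R^2$ with sum 0. They define a homomorphism $L\to\R^2$. If tokens of at least two colors occur, order the tokens by the arguments of the images of their weights. These images are then the successive steps around the boundary of a non-degenerate convex polygon, so no non-empty proper interval of them has sum 0. If only the color $j$ occurs, then $n=2m$ and $q_i=m$ for $i\ne j$, and so $q_j=m-1$. The weights are $-2\epsilon_j,\epsilon_j,\epsilon_j$, and any order works. This proves the claim.

An embedding of $\Gamma_3$ in the plane orders its leaves cyclically so that every edge separates them into two non-empty intervals. Cut the cycle of tokens into $\ell$ non-empty intervals, and give these to the extreme vertices in order. Lemma \ref{lemma:share} gives $\zeta\ge F$.

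\medskip
\noindent\textbf{Case 3: $\ell\ge2$ and $r=2$.}
We first show that $\zeta\ge q_1+q_2$ whenever $0\le q_1,q_2\le q$ and $M\ge\ell+1$. Give one token to an extreme vertex $u$, and root $\Gamma_3$ at $u$. There is a rooted binary tree, whose leaves are the other $\ell-1$ extreme vertices, in which the set of leaves beyond any edge of $\Gamma_3$ is the set of leaves descending from some node. The remaining tokens number at least $\ell$ and have non-zero total weight. So Lemmas \ref{lemma:binary} and \ref{lemma:share} apply.

If $3F<2(m+n)-\ell$, this gives $\zeta=F$. Suppose that $3F=2(m+n)-\ell$. Then $F\ge1$, and taking $q_1+q_2=F-1$ gives $\zeta\ge F-1$. It remains to show that $\zeta=F$ if and only if $\Gamma$ has an $n$-weighting.

Suppose that two $n$-placements attain the value $F$. By Lemma \ref{lemma:count}, they have no common vertex, and so $M=\ell$. Every territory contains a token, so each contains exactly one, and there are no others. Let $\omega(u)$ be the weight of the token in the territory of $u$. The first condition of Definition \ref{def:weighting} holds because the total weight is 0. The second holds because the tokens of color 1 are those of weights $1$ and $-2$, and their total weight is $n-2m$. The third follows from \eqref{eq:common}, since a vertex of degree 3 which is not extreme lies in no territory and so carries no hole.

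Conversely, let $\omega$ be an $n$-weighting. Put $q_1=m-|\omega^{-1}(-2)|$ and $q_2=m-|\omega^{-1}(2)|$. The first two conditions give
\[
n-2q_1=|\omega^{-1}(1)|,\qquad n-2q_2=|\omega^{-1}(-1)|.
\]
So $0\le q_j\le q$, and the weights of the tokens determined by $q_1,q_2$ are exactly the values of $\omega$. In particular $M=\ell$, and hence $q_1+q_2=F$. Give each extreme vertex $u$ a token of weight $\omega(u)$. Lemma \ref{lemma:share} gives $\zeta\ge F$.
\end{proof}

The theorem determines how topological complexity varies with the number of points.

\begin{cor}\label{cor:stable}
Let $\Gamma$ be a tree with $m\ge1$, and let $r\ge2$. Then $TC_r(UC^n(\Gamma))$ is a non-decreasing function of $n$. It equals $rm+1$ if and only if
\[
n\ge2m+\left\lceil\frac{\ell}{r}\right\rceil,
\]
with one exception: if $r=2$, $\ell$ is even and positive, and $\Gamma$ has no $(2m+\ell/2)$-weighting, the condition is $n\ge2m+\ell/2+1$.
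\end{cor}

\begin{proof}
Increasing $\mu(e_\ast)$ by one turns $n$-placements into $(n+1)$-placements with the same sets $W$ and the same signatures. So $\zeta$ is non-decreasing in $n$, and Lemma \ref{lemma:lower} gives the first statement. For the second, $F=rm$ if and only if $n\ge2m+\ell/r$. When $r=2$ and $F=2m$, the equation $3F=2(m+n)-\ell$ says that $n=2m+\ell/2$.
\end{proof}

We close with two examples. The first shows that the exceptional case occurs. Start with a vertex of degree 3. In each of its three directions, continue to a vertex $y_i$ of degree 3 which carries one leaf. Beyond $y_i$, place a vertex of degree 3 which is adjacent to two further vertices of degree 3, each carrying two leaves. This tree has $m=13$ and $\ell=6$. For $n=29$ and $r=2$, we have $F=26$ and $3F=2(m+n)-\ell$. A $29$-weighting would have to take each of the values $1$ and $-1$ three times. The two values beyond some $y_i$ would then cancel, and all three branches at $y_i$ would have sum 0. So there is no $29$-weighting, and $TC(UC^{29}(\Gamma))=26$. For $n\ge30$, we have $TC(UC^n(\Gamma))=27$.

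The second example is the tree studied at the end of \cite{Scheirer}, which has $m=11$ and $\ell=6$. The cases $n=18$ and $20\le n\le24$ were left undetermined there. Among them, the equation $3F=2(m+n)-\ell$ holds only for $n=22$. Each of the three vertices of degree 3 which are not extreme has a branch containing one or two extreme vertices. Hence any function with the values $1,1,1,1,-2,-2$ is a $22$-weighting. Theorem \ref{thm:Main} therefore gives the following values, all of them smaller than the bound \eqref{eq:dim}.
\[
\begin{array}{c|cccccc}
n&18&20&21&22&23&24\\ \hline
TC(UC^n(\Gamma))&18&19&20&21&21&22\\
\text{the bound \eqref{eq:dim}}&19&21&21&23&23&23
\end{array}
\]

\end{document}
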